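\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{Optimal decay and ringdown of the Maxwell field\\ on the Schwarzschild manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact hypotheses under which an uncharged Maxwell field outside a Schwarzschild black hole decays at a given polynomial rate. Suppose the initial data have finite energy with the weight $\langle r_*\rangle^a$, and also with $b$ powers of the logarithm of the angular momentum. A $t^{-p}$ estimate in $L^2$ holds in all stationary regions if and only if $p\le\min\{5,a,b\}$. Pointwise decay at every rate up to $t^{-5}$ requires only two derivatives, and data which behave like $r^{-p}$ give the rate $t^{-\min\{p,5\}}$.

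For compactly supported data, we show that the field is a sum of quasinormal modes, a branch cut integral, and a remainder with arbitrarily fast exponential decay, up to the event horizon and null infinity. In stationary regions this extends Price's law to a complete expansion in the functions $t^{-5-j}(\log t)^k$, $2k\le j$.
\end{abstract}

\section{Introduction}

This paper concerns the late-time behaviour of a $2$-form $F$ which solves the Maxwell equations
\[
 dF=0,\qquad d{*F}=0
\]
in the region $r>2M$ of the Schwarzschild manifold. The metric is
\[
 -\mu\,dt^2+\mu\,dx^2+r^2d\omega^2,\qquad \mu=1-2M/r ,
\]
where $x=r_*$ is the Regge--Wheeler coordinate, with $dr/dx=\mu$ and $x=0$ on the photon sphere $r=3M$. We use units in which $2M=1$. Physicists expect radiation near a black hole first to ring at certain complex frequencies and then to leave a power-law tail \cite{Price,Leaver86}. We justify this picture, and we determine which initial data give which rate of decay.

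We identify $F$ with $\vec E+i\vec B$, where $\vec E$ and $\vec B$ are the electric and magnetic fields in the static orthonormal frame. The conserved energy is
\[
 \|F(t)\|^2=\int_{\mathbb R\times S^2}|F|^2\,\mu r^2\,dx\,d\omega,\qquad |F|^2=|\vec E|^2+|\vec B|^2 .
\]
A \emph{stationary region} is a set $K=\{r_1\le r\le r_2\}$ with $2M<r_1<r_2<\infty$, and $\|\cdot\|_K$ is the same norm taken over $K$. Let $u=r^2(E_{\hat R}+iB_{\hat R})$ be the rescaled radial component. Its spherical mean is a constant, the charge, which can be removed by subtracting a static Coulomb field. \emph{All solutions below are uncharged.} We write $\Pi_\ell$ for the projection onto spherical harmonics of degree $\ell\ge1$, and $\Lambda$ for the operator which multiplies these harmonics by $\lambda=\sqrt{\ell(\ell+1)}$.

With $\jx=(1+x^2)^{1/2}$, we measure the initial data by either of the norms
\[
 H_p[F]=\sum_{k=0}^2\|\jx^p\dt^kF(0)\|,\qquad
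 S_p[F]=\sup_{\rho\ge1}\rho^p\sum_{k=0}^2\|\one_{\rho\le\jx\le2\rho}\,r^{k-3/2}\dt^kF(0)\| .
\]
The second is finite if the spatial derivatives of $F(0)$ of order $k\le2$ are $O(r^{-p-k})$. Neither requires the data to vanish at the bifurcation sphere.

\begin{theorem}[Decay in stationary regions]\label{tPoint}
Let $K$ be a stationary region and $0<p\le5$. There is a constant $C$ such that, for every solution and every $t\in\mathbb R$,
\[
 \sup_K\,(|\vec E|+|\vec B|)\le C(1+|t|)^{-p}\min\{H_p[F],S_p[F]\}.
\]
The rate is optimal for each of the two norms. If $H_5[F]<\infty$, then, as $t\to+\infty$, $t^5F(t)$ converges uniformly on $K$ to the static field with $u=r^2Y(\omega)$, where
\begin{equation}\label{eY}
 Y=\frac{16}3\,\Pi_1\Big(\lim_{x\to-\infty}u(0,x)+\int_{\mathbb R}r^2\,\dt u(0,x)\,dx\Big).
\end{equation}
\end{theorem}

The limit is the asymptotically uniform field of Wald \cite{Wald}. Two is the least whole number of derivatives which can give a pointwise bound. For the local energy, we can say exactly how much regularity and how much decay of the data are needed.

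\begin{theorem}[Optimal hypotheses]\label{tEnergy}
Let $p,a,b\ge0$. The estimate
\begin{equation}\label{eEnergyThm}
 \|F(t)\|_K\le C_K(1+|t|)^{-p}\big(\|\jx^aF(0)\|+\|(\log\Lambda)^bF(0)\|\big)
\end{equation}
holds for all solutions and all stationary regions if and only if $p\le\min\{5,a,b\}$.
\end{theorem}

Blue \cite{Blue} proved the rate $t^{-1}$ in stationary regions, in terms of a norm which dominates $H_1$ and contains eight derivatives. He compared it with the rate $t^{-5/2}$ in Minkowski space \cite{CK} and with Price's formal predictions. The rate $t^{-4}$ was obtained for the radial components by Donninger, Schlag and Soffer \cite{DSS}, and for all components by Metcalfe, Tataru and Tohaneanu \cite{MTT}. Ma and Zhang \cite{MZ} proved the sharp rate $t^{-5}$ and found the leading term throughout the exterior, following the scalar results of \cite{AAG,Hintz}. Millet \cite{Millet} found the leading term for the Teukolsky equation on all subextremal Kerr backgrounds. He also treated a range of slowly decaying data, with a loss of $t^\epsilon$.

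The exponent $5$ and the leading term are therefore known for data with many derivatives and suitable behaviour at infinity. The advance in theorems \ref{tPoint} and \ref{tEnergy} is the whole range of rates without loss, under hypotheses which in theorem \ref{tEnergy} are necessary as well as sufficient. It was known that trapping forces some loss of regularity \cite{Ralston,Sbierski}. Bony and H\"afner \cite{BH} showed that a logarithmic loss suffices for polynomial decay of scalar waves on the de Sitter--Schwarzschild background. We use their idea of separating the angular momenta above $e^{ct}$.

Both theorems rest on the following substitute for Huygens' principle. Up to Price's tail, the only radiation in $K$ at time $t$ has either come from a distance comparable to $t$, or has exponentially large angular momentum.

\begin{lemma}\label{lHuygens}
Let $w_t=t^{-5}\jx^3$ for $|x|\le t/4$ and $w_t=1$ elsewhere. For each stationary region $K$ there are $C,c>0$ such that every solution of finite energy satisfies
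\[
 \|F(t)\|_K\le C\|w_tF(0)\|+C\|\one_{\Lambda>e^{ct}}F(0)\|,\qquad t\ge1 .
\]
\end{lemma}

Our last result goes beyond the leading term. To state it outside stationary regions, we use the null components, with the weights which are natural at the event horizon and at null infinity:
\[
 |F|_*=r^3|F(\dt+\dx,\hat e)|+|u|+r|F(\mu^{-1}(\dt-\dx),\hat e)| .
\]
Here $F$ is the $2$-form, and we sum over an orthonormal pair of vectors $\hat e$ tangent to the spheres. The quasinormal frequencies $s_j$, corresponding to the time dependence $e^{s_jt}$, are defined in section \ref{sNotation}. The numbers $-\re s_j$ are positive and accumulate only at $\gamma(n+\frac12)$, $n=0,1,\dots$, where $\gamma=(3\sqrt3M)^{-1}$. We call $\beta>0$ \emph{admissible} if it is not in their closure.

\begin{theorem}[Ringdown and tail]\label{tRing}
Let $R\ge1$ and let $\beta$ be admissible. There are $C$ and $N$ with the following property. If $F(0)$ is supported in $|x|\le R$ and $\|\Lambda^NF(0)\|<\infty$, then, throughout the region $t\ge|x|+R+1$,
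\begin{equation}\label{eRing}
 \Big|F-\sum_{\re s_j>-\beta}e^{s_jt}F_j-\int_0^\beta e^{-\sigma t}F^\sigma\,d\sigma\Big|_*\le Ce^{-\beta(t-|x|)}\|\Lambda^NF(0)\| .
\end{equation}
The fields $F_j$ and $F^\sigma$ are given by \eqref{eRep} and do not depend on $\beta$. They are independent of $t$, except that finitely many $F_j$ in the sum may be polynomials in $t$. The sum runs over all $\ell$ and converges absolutely. Moreover, uniformly in each stationary region, there is a complete asymptotic expansion
\begin{equation}\label{eSeries}
 F\sim\sum_{j=0}^\infty\ \sum_{0\le k\le j/2}t^{-5-j}(\log t)^kF_{jk}(x,\omega),\qquad t\to\infty ,
\end{equation}
in which $F_{jk}$ contains only harmonics with $\ell\le1+j/2-k$.
\end{theorem}

For a single harmonic, the splitting in \eqref{eRing} goes back to Leaver \cite{Leaver86}, and Casals and Ottewill \cite{CO} computed the first terms of \eqref{eSeries}, including the first logarithm. A rigorous resonance expansion was proved in \cite{BH} for the de Sitter--Schwarzschild background, which has no branch cut. That paper identifies zero frequency as the obstacle in the Schwarzschild case. The Schwarzschild frequencies were defined in \cite{BM} and located for large $\ell$ in \cite{SZ,HZ}; see \cite{GW,Stucker1} for Kerr. For scalar waves, Stucker showed that they do not accumulate at zero \cite{Stucker1}, and he bounded the cut-off resolvent uniformly for $|s|\le c\ell$ in a narrow sector \cite{Stucker2}. We need estimates which reach the branch cut and have no cut-off in one of the two variables. We know of no earlier proof of \eqref{eRing} or \eqref{eSeries} for a field with infinitely many harmonics. We make no claim about the limit $\beta\to\infty$.

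Section \ref{sNotation} reduces the Maxwell equations to an ordinary differential equation. Section \ref{sEnergy} states the properties of its Green function and proves lemma \ref{lHuygens} and theorem \ref{tEnergy}. Theorems \ref{tPoint} and \ref{tRing} are proved in sections \ref{sPoint} and \ref{sRing}. The Green function is analysed for fixed $\ell$ in appendix \ref{aFixed}, and for large $\ell$ in appendix \ref{aLarge}.

\section{Notation}\label{sNotation}

The constants $C$, $c$ and $N$ may vary between lines. They are independent of $\ell$ unless $\ell$ has been fixed. A prime denotes $\dx$. By time reversal, we may assume $t\ge0$.

\subsection{Field components and spin reduction}

With a suitable orientation, the Maxwell equations on the slices of constant $t$ are $\dv F=0$ and $\dt F=-i\curl(\mu^{1/2}F)$. This system is elliptic in space, so, if $K$ lies in the interior of $K'$,
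\begin{equation}\label{eElliptic}
 \|F(t)\|_{H^2(K)}\le C\sum_{k=0}^2\|\dt^kF(t)\|_{K'} .
\end{equation}
Let $V=\mu/r^2$. Let $Z$ be $r\mu^{1/2}$ times the tangential part of $F$, regarded as a vector field on the unit sphere, and let $\star$ be rotation through a right angle. In terms of operators on the unit sphere, the equations are
\[
 \dx u=-\dv Z,\qquad \dt u=-i\curl Z,\qquad \dt Z=-i\star(\dx Z-V\nabla u).
\]
By the Hodge decomposition, these are equivalent to $Z=(\nabla\dx-i\star\nabla\dt)\Lambda^{-2}u$ together with the well-known wave equation \cite{Price,Blue}
\begin{equation}\label{eWave}
 \dt^2u-\dx^2u+V\Lambda^2u=0 .
\end{equation}
Thus solutions correspond to pairs $(u_0,u_1)$ with zero spherical mean, where $u_k=\dt^ku|_{t=0}$. For a single harmonic, we let $|u|$ denote the norm in $L^2(S^2)$. At each $(t,x)$ we then have
\begin{align}
 \mu r^2\int_{S^2}|F|^2d\omega&=\lambda^{-2}(|\dt u|^2+|\dx u|^2)+V|u|^2,\label{eDensity}\\
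 \sup_{S^2}|F|_*&\le C\lambda\big(r^2|(\dt+\dx)u|+|u|+\mu^{-1}|(\dt-\dx)u|\big).\label{eStar}
\end{align}
The second line holds because the parts of $Z$ in the two eigenspaces of $\star$ are the extreme null components, and they are determined by $(\dt\pm\dx)u$. Different harmonics are orthogonal on each sphere.

\subsection{The radial equation}

The potential satisfies $\int_x^\infty V=1/r$. Its only critical point is $x=0$, where $V=\gamma^2-\gamma^4x^2+O(x^3)$ and $\gamma^2=4/27$. For $\re x\ll0$, $r$ is a holomorphic function of $e^x$, while $r=x-\log x+O(1)$ at the other end. Hence, for some small $\theta_0>0$, $V$ is holomorphic near the closed sectors $|\arg(\pm x)|\le2\theta_0$, and there $|V(x)|\le CV(\re x)$ and $|V'(x)|\le C(1+|x|)^{-3}$ (see also \cite{BM}).

Separating the factor $e^{st}$ in \eqref{eWave} gives
\begin{equation}\label{eODE}
 f''=Qf,\qquad Q=s^2+\lambda^2V .
\end{equation}
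We write $[f,h]=f'h-fh'$ and $|f|_1=|f|+|f'|$. Gronwall's inequality for $f'\pm sf$ shows that, for real $x$ and $y$,
\begin{equation}\label{eGronwall}
 (|sf|+|f'|)(y)\le2(|sf|+|f'|)(x)\exp\Big(|\re s||x-y|+\frac{\lambda^2}{|s|}\Big|\int_x^yV\Big|\Big).
\end{equation}

The ingoing solution is $f_-=e^{sx}\psi$, where $\psi$ is the power series in $\mu$ which solves
\begin{equation}\label{ePsi}
 \partial_\mu(V\partial_\mu\psi)+2s\,\partial_\mu\psi=\lambda^2\psi,\qquad V=\mu(1-\mu)^2,\qquad \psi|_{\mu=0}=1/\Gamma(1+2s).
\end{equation}
With this normalisation it extends to an entire function of $s$. Let $g=f_-|_{s=0}$. It is positive and increasing, with $g(-\infty)=1$ and $g'\le\lambda^2g$. At $s=0$ the equation is $r(r-1)f_{rr}+f_r=\lambda^2f$, which has a polynomial solution of degree $\ell+1$. Thus $g$ is a polynomial in $r$, with leading term $\kappa_\ell r^{\ell+1}$, say. For $\ell=1$, $g=r^2$.

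The outgoing solution is $f_+=e^{-sx}m$. As a function of $\zeta=sr$, $m$ solves
\begin{equation}\label{eM}
 \partial_\zeta\big((1-s/\zeta)\partial_\zeta m\big)-2\partial_\zeta m=\lambda^2\zeta^{-2}m .
\end{equation}
By the theory of irregular singular points \cite[chapter 7]{Olver}, there is a unique solution on the logarithmic cover of $|\zeta|>|s|$ which tends to $1$ at infinity in closed subsectors of $|\arg\zeta|<3\pi/2$. It is recessive on the positive $\zeta$ axis, and it is holomorphic in $(\zeta,s)$, including at $s=0$.

For $s\ne0$ and $|\arg s|\le\pi$, let $W(s)=[f_-,f_+]$. The zeros of $W$, for all $\ell\ge1$, are the \emph{quasinormal frequencies}. With $x_<=\min(x,y)$ and $x_>=\max(x,y)$, the Green function and a majorant for it are
\[
 G(s;x,y)=\frac{f_-(x_<)f_+(x_>)}W,\qquad \cG(s;x,y)=\frac{|f_-|_1(x_<)\,|f_+|_1(x_>)}{|W|}.
\]
Conjugating $s$ conjugates $f_\pm$, so estimates need only be proved for $0\le\arg s\le\pi$. Let superscripts $\pm$ denote values at $s=\sigma e^{\pm i\pi}$, $\sigma>0$. The function $f_+^+/W^+-f_+^-/W^-$ has zero Wronskian with $f_-$, so it is a multiple of $f_-$. Taking its Wronskian with $f_+^-$ gives
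\begin{equation}\label{eJump}
 \frac{G^--G^+}{2\pi i}=J(\sigma)f_-(x)f_-(y),\qquad J(\sigma)=-\frac{[f_+^+,f_+^-]}{2\pi i\,W^+W^-}.
\end{equation}
None of $G$, $\cG$ and $J$ depends on the normalisation of $f_+$.

\section{Control of the local energy}\label{sEnergy}

\subsection{The Green function}

The next two lemmas are proved in the appendices.

\begin{lemma}[Fixed angular momentum]\label{lFixed}
\textup{(i)} There is $C_0$ such that, uniformly in $\ell$, for $|s|\ge C_0\lambda^2$ and $|\arg s|\le\pi/2+\theta_0$,
\[
 \cG\le C|s|e^{|\re s|(|x|+|y|)} .
\]
For these $s$, also $|m|\ge\frac12$ and $|m'|\le C\lambda^2V|m|$ on $x\ge0$, and $|\psi'|\le C\lambda^2V|\psi|$ on $x\le0$.

\textup{(ii)} The function $f_-$ never vanishes identically, and $W$ has no zeros with $\re s\ge0$ or $|\arg s|=\pi$.

\textup{(iii)} Fix $\ell$. For small $s$, $|W|$ is comparable to $|s|^{-\ell}$, $f_+/W$ is bounded on compact sets, and
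\begin{equation}\label{eSmall}
 |f_-|\le Cr^{\ell+1}e^{|sx|}\ \text{ for }x\in\mathbb R,\qquad |[f_-,g]|\le C|s|e^{|sx|}\ \text{ for }x\le0 .
\end{equation}
There is a function $\Theta$, analytic near the origin, such that, for small $\sigma$,
\begin{equation}\label{eJ}
 J(\sigma)=\sigma^{2\ell+2}\,\Theta(\sigma,\sigma^2\log\sigma),\qquad \Theta(0,0)=\frac{2(-1)^{\ell+1}}{(\kappa_\ell\,(2\ell+1)!!)^2}.
\end{equation}
\end{lemma}

\begin{lemma}[Large angular momentum]\label{lLarge}
Let $\beta,L>0$ and $0<\epsilon<\gamma/4$. There are $\ell_0,N,C,c_1>0$ such that the following holds for $\ell\ge\ell_0$. Consider the open discs of radius $\epsilon$ about the points $\gamma(\pm i\lambda-n-\frac12)$, $n=0,1,\dots$. Each disc which meets the strip $|\re s|\le\beta$ contains exactly one zero of $W$, and this zero is simple. In the rest of the strip, $W\neq0$ and, for $|x|\le L$ and $y\in\mathbb R$,
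\begin{align}
 \cG&\le C(\lambda+|s|)^Ne^{|\re s||y|},\label{ePoly}\\
 \cG&\le\Big(\frac C{r(y)}+\frac{|s|}{4c_1\lambda}\Big)^{\lambda/2}e^{|\re s|y}&&\text{if }|s|\le c_1\lambda,\ y\ge0,\label{eTunnel}\\
 |J(\sigma)|\,|f_-|_1(x)\,|f_-|_1(y)&\le\sigma^{-1}(C\sigma/\lambda)^{\lambda/2}e^{\sigma|y|}&&\text{if }s=-\sigma<0 .\label{eJLarge}
\end{align}
\end{lemma}

It follows that each $W$ has finitely many zeros in $\re s\ge-\beta$, and that the numbers $-\re s_j$ accumulate only as stated in the introduction. In particular, for small $\delta>0$ there is no quasinormal frequency with $\re s\ge-\delta$.

For admissible $\beta$, let $\mathcal C_\beta$ be the upward contour which consists of the segment $\re s=-\beta$, $|\im s|\le C_1\lambda^2$, and of two rays leaving its ends at the angles $\pm(\pi/2+\theta_0)$. Here $C_1$ is so large that lemma \ref{lFixed}(i) applies on the rays. On the segment we use \eqref{ePoly} with small $\epsilon$ if $\ell\ge\ell_0$, and compactness and \eqref{eGronwall} otherwise. Thus, for all $\ell$,
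\begin{equation}\label{eOnContour}
 \cG\le C(\lambda+|s|)^Ne^{|\re s|(|x|+|y|)}\qquad\text{if }s\in\mathcal C_\beta\text{ and }\min(|x|,|y|)\le L .
\end{equation}

\subsection{The evolution of one harmonic}

Since $V$ decays exponentially at the horizon, cutting $u_0$ off there could create too much energy. We therefore say that data in one harmonic are \emph{$R$-localised} if $u_1=0$ for $|x|>R$, $u_0=0$ for $x\ge R$, and $u_0=\alpha g$ for $x\le-R$, with $\alpha$ independent of $x$. For such data, let
\[
 \cA_s[f]=\int_{-R}^Rf(y)(u_1+su_0)(y)\,dy+\frac\alpha s[f,g](-R).
\]
By \eqref{eDensity}, $|u_0|\le C\lambda\jx^{1/2}\|F(0)\|$. Together with $g'\le\lambda^2g$, this gives, for $R\ge1$,
\begin{equation}\label{eA}
 |\cA_s[f]|\le C\lambda^3R^2(|s|+|s|^{-1})\,\|F(0)\|\sup_{[-R,R]}|f|_1 .
\end{equation}

\begin{lemma}\label{lRep}
Let the data be $R$-localised, let $\beta$ be admissible, and put $\hat u(s,x)=\cA_s[G(s;x,\cdot)]$. If $t>|x|+R$, and either $x>-R$ or $\alpha=0$, then
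\begin{equation}\label{eRep}
 u(t,x)=\sum_{\re s_j>-\beta}\operatorname*{Res}_{s=s_j}(e^{st}\hat u)+\int_0^\beta e^{-\sigma t}J(\sigma)f_-(x)\cA_{-\sigma}[f_-]\,d\sigma+\frac1{2\pi i}\int_{\mathcal C_\beta}e^{st}\hat u\,ds ,
\end{equation}
where $f_-$ is evaluated at $s=-\sigma$.
\end{lemma}
\begin{proof}
For $\re s>0$, the Laplace transform of $u$ is $\int G(u_1+su_0)\,dy$. Since $[f_-,g]'=s^2f_-g$, this equals $\hat u$. By lemma \ref{lFixed}(i) and the condition $t>|x|+R$, the two ends of the line in the inversion formula can be bent to the angles $\pm(\pi/2+\theta_0)$. To have absolute convergence, one does this for a repeated time integral of $u$ and differentiates afterwards.

Now move the contour to $\mathcal C_\beta$. This leaves the residues and a loop around $[-\beta,0]$. By lemma \ref{lFixed}(ii) and (iii), $\hat u$ has no poles on either side of this interval and is bounded near $0$. The loop therefore collapses to the integral of the jump \eqref{eJump}.
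\end{proof}

We call the second term in \eqref{eRep} the \emph{tail}, and the third the \emph{remainder}.

\begin{proof}[Proof of lemma \ref{lHuygens}]
By orthogonality and conservation of energy, we may assume that $t$ is large and that $F$ is a single harmonic with $\lambda\le e^{ct}$. Let $K\subset\{|x|\le L\}$ and $R=t/2$.

We first make the data $R$-localised. On the right, multiply $(u_0,u_1)$ by a smooth function of $x/R$ which is $1$ for $x\le R/2$ and $0$ for $x\ge R$. Its derivative is $O(V^{1/2})$. On $x\le-R$, replace $u_1$ by $0$ and $u_0$ by $u_0(-R)g/g(-R)$. An integration by parts shows that $g$ is orthogonal, in the energy on $(-\infty,-R]$, to all functions which vanish at $-R$. So this replacement does not increase the energy there. The total change in the data thus has norm at most $C\|\one_{|x|\ge t/4}F(0)\|\le C\|w_tF(0)\|$, and this norm is conserved.

It remains to estimate the evolution of the localised data. Take $\ell_0\ge16$ from lemma \ref{lLarge}, applied with $\beta=1$. Use \eqref{eRep} with $\beta=\delta$, where $\delta$ is so small that there are no residues and that lemma \ref{lFixed}(iii) applies for $|s|\le\delta$ and $\ell<\ell_0$. All the following bounds hold on $K$, for the term in question and for its $t$ and $x$ derivatives.

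By \eqref{eOnContour} and \eqref{eA}, the remainder is at most $C\lambda^Nt^2e^{-\delta t/2}\|F(0)\|$. This is $O(t^{-5})\|F(0)\|$ if $c=\delta/(4N)$. For $\ell\ge\ell_0$, \eqref{eJLarge} and \eqref{eA} bound the tail by
\[
 Ct^2\|F(0)\|\int_0^\delta\sigma^6e^{-\sigma t/2}d\sigma\le Ct^{-5}\|F(0)\| .
\]
For $\ell<\ell_0$, let $D=\|\jx^3\one_{|x|\le R}F(0)\|$. By the Cauchy--Schwarz inequality,
\[
 \int_{-R}^R\jx^2\big(|u_1|+|u_0'|+V^{1/2}|u_0|\big)dx\le CD,\qquad\text{and hence}\qquad\sup_{[-R,0]}|u_0|\le CD .
\]
From \eqref{eSmall} we get $|\cA_{-\sigma}[f_-]|\le Ce^{\sigma R}R^{\ell-1}(1+\sigma R)D$. By \eqref{eJ}, the tail is at most
\[
 CD\,t^{\ell-1}\int_0^\delta\sigma^{2\ell+2}(1+\sigma t)e^{-\sigma t/2}d\sigma\le Ct^{-\ell-4}D\le Ct^{-5}D .
\]
Finally, $t^{-5}(D+\|F(0)\|)\le C\|w_tF(0)\|$.
\end{proof}

\subsection{Necessity and sufficiency}

\begin{proof}[Proof of theorem \ref{tEnergy}]
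If $p\le5$, then $w_t\le Ct^{-p}\jx^p$. Also $\one_{\Lambda>e^{ct}}\le(ct)^{-p}(\log\Lambda)^p$. Sufficiency therefore follows from lemma \ref{lHuygens}. For necessity, assume \eqref{eEnergyThm} with $K=\{|x|\le1\}$.

\emph{The rate.} For fixed $R$-localised data, \eqref{eRep} and \eqref{eJ} give, on $K$,
\begin{equation}\label{eLeading}
 t^{2\ell+3}u(t,x)\longrightarrow(2\ell+2)!\,\Theta(0,0)\,g(x)\Big(\alpha+\int gu_1\,dy\Big).
\end{equation}
Here we used that $s^{-1}[f_-,g](-R)=s\int_{-\infty}^{-R}f_-g\to1$ as $s\to0^+$. The limit can be differentiated in $x$, and $\dt u$ decays faster. For $\ell=1$ the constant is $4!\cdot\frac29=\frac{16}3$. Hence $p\le5$.

\emph{The weight.} Let $F^0\neq0$ be a solution with smooth $\ell=1$ data supported in $K$, and put $F(t)=F^0(t-T)$. Then $F(0)$ is supported in $|x|\le T+1$, so the norm in \eqref{eEnergyThm} is $O(T^a)$. Since $F(T)=F^0(0)$, we get $p\le a$.

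\emph{The regularity.} We use a wave packet at the photon sphere. Fix $0\ne\varphi\in C_c^\infty(-1,1)$ and put
\[
 \tilde u=e^{i\lambda(\gamma^2x^2/2-\gamma t)}A,\qquad A=d^{-1/2}\varphi(x/d),\qquad d=\lambda^{-2/5}e^{\gamma t},
\]
multiplied by a normalised harmonic of degree $\ell$. Since $A_t+\gamma xA_x+\frac\gamma2A=0$, the error in \eqref{eWave} has modulus
\[
 |\lambda^2(V-\gamma^2+\gamma^4x^2)A+A_{tt}-A_{xx}| .
\]
For $0\le t\le T=(\log\lambda)/(30\gamma)$, its $L^2$ norm is $O(\lambda^2d^3+d^{-2})=O(\lambda^{9/10})$. During this time $\tilde u$ is supported in $K$, and its energy, defined by \eqref{eDensity}, is comparable to $1$. The true solution with the same data differs from $\tilde u$ by $O(T\lambda^{-1/10})$ in the energy norm. For large $\ell$ it therefore has $\|F(T)\|_K\ge c$, while the norm in \eqref{eEnergyThm} is $O(T^b)$. Hence $p\le b$.
\end{proof}

\section{Pointwise decay in stationary regions}\label{sPoint}

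For the norm $S_p$, conservation of energy is too crude a way to treat the data at distance comparable to $t$. We replace it by the following estimate.

\begin{lemma}\label{lFar}
If $t$ is sufficiently large and $F(0)$ is supported in $t/8\le x\le3t$, then
\[
 \|F(t)\|_K+\|\dt F(t)\|_K\le Ct^{1/2}\|\dt^2F(0)\| .
\]
\end{lemma}
\begin{proof}
We may work with one harmonic. Let $D=\|\dt^2F(0)\|$. Let $\phi\in C_c^\infty(-1,1)$ be even with integral $1$, and let $*$ be convolution in time. By Taylor's formula and conservation of energy, both $F-\phi*F$ and $\dt F(t)-F(t+1)+F(t)$ have norm $O(D)$. So it suffices to show that $\|\phi*F\|_K\le Ct^{1/2}D$ at the times $t$ and $t+1$.

We invert the Laplace transform on the line $\re s=1/t$, on which $|st|\ge1$. The transform of $\phi$ is rapidly decreasing there. Hence it suffices to show, for some $N$ and all $x$ in $K$, that
\begin{equation}\label{eFarGoal}
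 \int_{\re s=1/t}(1+|s|)^{-N}|\hat u|_1(s,x)\,|ds|\le Ct^{1/2}D .
\end{equation}
On $K$, $s^2\hat u$ is the transform of the solution with data $(u_2,u_3)$. Using \eqref{eODE} and integrating by parts,
\[
 \hat u=\frac{f_-(x)}{s^2W}\,I(s),\qquad I(s)=\int\big(f_+u_3-s^{-1}f_+'u_2'-s^{-1}\lambda^2Vf_+u_2\big)\,dy .
\]
The functions $u_3$, $u_2'$ and $\lambda V^{1/2}u_2$ have $L^2$ norm at most $\lambda D$, and so $L^1$ norm at most $C\lambda t^{1/2}D$.

Let $\ell\ge\ell_0$ and $t/8\le y\le3t$. The base in \eqref{eTunnel} is at most $\min(\frac12,C|s|)$. Using \eqref{ePoly} when $|s|\ge c_1\lambda$, we get $\cG\le C\lambda^{-2}|s|^3(1+|s|)^N$ on the whole line. This gives \eqref{eFarGoal}.

Let $\ell<\ell_0$. By lemma \ref{lFixed} and \eqref{eGronwall}, $|f_-|_1/|W|\le C|s|$ on $K$. The Volterra equation \eqref{eVolterra} on the real axis shows that $f_+$ and $-s^{-1}f_+'$ both equal $e^{-sy}+O(|st|^{-1})$ for $y\ge t/8$. Therefore
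\[
 I(s)=\int e^{-sy}(u_3+u_2')\,dy+O(|st|^{-1}t^{1/2}D).
\]
By Plancherel's theorem, the first term has norm $O(D)$ in $L^2(|ds|)$. Since $\int|s|^{-2}|ds|=\pi t$, we get $\int|s|^{-1}|I(s)|\,|ds|\le Ct^{1/2}D$, as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{tPoint}]
The operator $\Lambda^{1/4}$ commutes with the evolution and maps $H^2(K)$ to $H^{7/4}(K)$. By the Sobolev inequality and \eqref{eElliptic},
\begin{equation}\label{eSobolev}
 \sup_K|F(t)|\le C\|F(t)\|_{H^{7/4}(K)}\le C\sum_{k=0}^2\|\Lambda^{-1/4}\dt^kF(t)\|_{K'} .
\end{equation}
Since $(\log\Lambda)^p\Lambda^{-1/4}$ is bounded, theorem \ref{tEnergy} bounds the right side by $C(1+t)^{-p}H_p[F]$.

\emph{The norm $S_p$.} For bounded $t$, use \eqref{eSobolev} and finite speed of propagation. For large $t$, apply a smooth partition of unity in $x/t$ to $(u_0,u_1)$. This gives $F=F^1+F^2+F^3$, with data supported in $x\le t/4$, in $t/8\le x\le3t$, and in $x\ge2t$ respectively.

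We check that $S_p[F^i]\le CS_p[F]$. If $\chi$ is one of the cut-offs, the corresponding solution has $\chi u_{k+2}+2\chi'u_k'+\chi''u_k$ in place of $u_{k+2}$, for $k=0,1$. Where $\chi'\ne0$, $V$ is comparable to $t^{-2}$. After rescaling $x$ by $t$, the interior estimate for the elliptic equation $u_0''-V\Lambda^2u_0=u_2$ bounds $u_0''$ and $t^{-1}\Lambda u_0'$ in terms of $u_2$, $t^{-1}u_0'$ and $t^{-2}\Lambda u_0$. Hence the terms of $\dt^kF^i(0)$ which contain derivatives of $\chi$ have norm at most
\[
 C\sum_{j\le k}t^{j-k}\|\one_{t/16\le x\le4t}\,\dt^jF(0)\|\le Ct^{3/2-k-p}S_p[F] ,
\]
which proves the claim.

The field $F^3(t)$ vanishes on $K'$. Since $\|\dt^2F^2(0)\|\le Ct^{-p-1/2}S_p[F]$, lemma \ref{lFar} and \eqref{eSobolev} give the required bound for $F^2$. For $F^1$, lemma \ref{lHuygens} bounds the $k$th term in \eqref{eSobolev} by $C\|w_t\dt^kF^1(0)\|+Ce^{-ct/4}\|\dt^kF^1(0)\|$. We sum over dyadic $\rho$, and note that $r$ is bounded on the part of the support where $|x|>t/4$. The result is at most
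\[
 C\Big(\sum_{\rho\le t}t^{-5}\rho^{9/2-p}+\sum_{\rho\ge t/8}\rho^{-p}+e^{-ct/4}t^{3/2}\Big)S_p[F]\le Ct^{-p}S_p[F].
\]

\emph{Optimality.} If $F^0$ has smooth data supported in $K$, then $F^0(t-T)$ has $H_p=O(T^p)$ and has size comparable to $1$ on $K$ at time $T$. For $S_p$, take the data of a static solution $u=r^2Y$ with $\ell=1$, and cut them off between $x=2T$ and $x=3T$. Then $S_p=O(T^p)$, and the solution is unchanged on $K$ up to time $T$.

\emph{The limit.} If $H_5[F]<\infty$, then $t^5F(t)$ is bounded in $H^{7/4}(K)$, and so is precompact in $C(K)$. It is therefore enough to find the limit of each harmonic in $L^2(K)$. For $R$-localised data this is \eqref{eLeading}. For fixed $\ell$, such data are dense in the norm $\|\jx^5F(0)\|$. Indeed, $u_0$ is bounded as $x\to-\infty$ and the energy density of $g$ decays exponentially there, so the localisations in the proof of lemma \ref{lHuygens} converge as $R\to\infty$. The expression \eqref{eY} is continuous in this norm, and by theorem \ref{tEnergy} so is $t^5F(t)|_K$, uniformly in $t$. This completes the proof.
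\end{proof}

\section{Ringdown outside stationary regions}\label{sRing}

\begin{proof}[Proof of theorem \ref{tRing}]
Each harmonic of the data is $R$-localised with $\alpha=0$, so \eqref{eRep} holds for all $x$. Fix a large $L\ge R$. We use the estimates of section \ref{sEnergy} with the roles of $x$ and $y$ exchanged, as we may by symmetry.

For one harmonic, we claim that, on $\mathcal C_\beta$,
\begin{equation}\label{ePeel}
 r^2|(s+\dx)\hat u|+|\hat u|+\mu^{-1}|(s-\dx)\hat u|\le C(\lambda+|s|)^Ne^{|\re s|(|x|+R)}\|F(0)\| .
\end{equation}
Without the factors $r^2$ and $\mu^{-1}$, this follows from \eqref{eOnContour} and \eqref{eA}. These factors matter only for $x\ge L$ and $x\le-L$ respectively. There $\hat u$ is a multiple of $f_+$ or of $f_-$, and
\[
 (s+\dx)f_+=e^{-sx}m',\qquad (s-\dx)f_-=-e^{sx}V\partial_\mu\psi .
\]
On the two rays, the claim now follows from lemma \ref{lFixed}(i). On the segment $\re s=-\beta$, it follows for $x\le-L$ from lemma \ref{lHorizon} below. For $x\ge L$, we integrate $m''-2sm'=\lambda^2Vm$ to get
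\[
 |m'(x)|\le e^{-2\beta(x-L)}|m'(L)|+\lambda^2\int_L^xe^{-2\beta(x-y)}V|m|\,dy\le C\lambda^2r^{-2}\sup_{y\ge L}|m|_1 ,
\]
and the supremum is controlled by the unweighted bound. This proves \eqref{ePeel}.

By \eqref{eStar} and \eqref{ePeel}, the remainder of each harmonic has norm $|\cdot|_*$ at most $C\lambda^Ne^{-\beta(t-|x|)}\|\Pi_\ell F(0)\|$ when $t\ge|x|+R+1$. For $\ell\ge\ell_0$, the poles are simple and bounded in number. By Cauchy's formula on the discs of lemma \ref{lLarge}, their residues are $O(\lambda^Ne^{-\gamma(t-|x|)/4})\|\Pi_\ell F(0)\|$. The tails are summable by \eqref{eJLarge}. After increasing $N$, we can sum over $\ell$ and obtain \eqref{eRing}.

In a stationary region, everything except the tail decays exponentially. Given $n$, \eqref{eJLarge} shows that the tails of all sufficiently large $\ell$ add up to $O(t^{-n})$. For each of the finitely many other $\ell$, the factor $f_-(x)\cA_{-\sigma}[f_-]$ is analytic in $\sigma$. By \eqref{eJ}, the tail is then the Laplace transform of a function which, near $0$, is a convergent series in
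\[
 \sigma^{2\ell+2+i+2k}(\log\sigma)^k,\qquad i,k\ge0 .
\]
The transform of such a term is $t^{-2\ell-3-i-2k}$ times a polynomial of degree $k$ in $\log t$. Watson's lemma gives \eqref{eSeries}, with $j=2(\ell-1)+i+2k$.
\end{proof}

\appendix

\section{The radial equation at fixed angular momentum}\label{aFixed}

In this appendix we prove lemma \ref{lFixed}.

\subsection{Large frequencies}

Let $0\le\arg s\le\pi/2+\theta_0$ and $x\ge0$. Then
\begin{equation}\label{eVolterra}
 m(x)=1+\int_x^\infty\frac{1-e^{-2s(y-x)}}{2s}\,\lambda^2V(y)m(y)\,dy ,
\end{equation}
where the integral is along the ray with direction $e^{-2i\theta_0}$. If $\re s\ge0$, it may also be taken along the real axis. For $|s|\ge C_0\lambda^2$, iteration gives $m=1+O(\lambda^2/|s|)$ and $m'=O(\lambda^2V/|s|)$. The same argument on the opposite ray applies to $\Gamma(1+2s)\psi$ for $x\le0$. Evaluating at $x=0$ gives $|\Gamma(1+2s)W|\ge|s|$ if $C_0$ is large. Part (i) now follows from \eqref{eGronwall}.

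\subsection{Exclusion of modes on the axes}

Write $\psi=\sum_jp_j\mu^j/(j!\,\Gamma(j+1+2s))$. Equation \eqref{ePsi} becomes a recurrence of the type used in \cite{Leaver85},
\[
 p_{j+1}=(2j(j+1)+\lambda^2)p_j-j(j^2-1)(j+2s)p_{j-1},\qquad p_0=1 .
\]
The constant term of $\psi$ vanishes only if $2s=-n$ for a positive integer $n$. In that case both terms on the right are nonnegative for $j<n$, so $p_n>0$. Thus $\psi$ vanishes to order exactly $n$ at $\mu=0$. In particular $f_-$ is never identically zero.

A zero of $W$ with $\re s>0$ would make $-s^2$ an eigenvalue of the positive operator $-\dx^2+\lambda^2V$, which is impossible. If $s\neq0$ is imaginary, the constants $\im(\bar f_\pm f_\pm')$ have opposite signs, so $W\ne0$.

On the cut we use monodromy, as was done for gravitational perturbations in \cite{MvdB}. Suppose $W=0$ at $s=\sigma e^{i\pi}$. Then $m$ is a multiple of the real function $(r-1)^{2s}e^{2sr}\psi$. Since $m\to1$ at infinity, $m$ is real, and so it agrees with the corresponding function at $s=\sigma e^{-i\pi}$. In terms of $\zeta$, this says that $m$ is single-valued in $|r|>1$. It then tends to $1$ in every direction.

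Now $m$ solves $r(r-1)m_{rr}+(1-2sr^2)m_r=\lambda^2m$. A circuit around $r=1$ multiplies it by $e^{4\pi is}$, so a circuit around $r=0$ multiplies it by $e^{-4\pi is}$. The exponents at $r=0$ are $0$ and $2$. Hence $2s=-n$ is an integer and $m$ is holomorphic at $r=0$. Since $\psi$ vanishes to order $n$, $m$ is also holomorphic at $r=1$. By Liouville's theorem $m\equiv1$, which is not a solution. This proves (ii).

\subsection{Small frequencies}

Fix $\ell$. On $x\le0$ we have $|\psi-g|_1=O(s)$, which gives \eqref{eSmall} there. On $x\ge0$, the ratio $\phi=f_-/g$ solves $(g^2\phi')'=s^2g^2\phi$, with $\phi(0)=1+O(s)$ and $\phi'(0)=O(s)$. Since $g$ is increasing,
\[
 |\phi'(x)|\le C|s|g(x)^{-2}+|s|^2\int_0^x|\phi| .
\]
Therefore $|\phi|\le C\cosh(|s|x)$, which completes \eqref{eSmall}. It also follows that, for $x\ge0$ and $|sr|\le1$,
\begin{equation}\label{eMatch}
 f_-=g\,(1+O(|s|+|sr|^2)),\qquad f_-'=g'\,(1+O(|s|+|sr|^2)).
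\end{equation}

We replace $f_+$ by $h=e^{-\zeta}(\zeta-s)^{-s}m$, which differs from it by a factor that depends only on $s$ and tends to $1$ as $s\to0$. As a function of $(\zeta,s)$, $h$ is holomorphic at $s=0$, so $h=h_0(\zeta)+sh_1(\zeta)+O(s^2)$. Here $h_0$ solves $\partial_\zeta^2h_0=(1+\lambda^2\zeta^{-2})h_0$, and
\[
 h_0=e^{-\zeta}\sum_{j=0}^\ell\frac{(\ell+j)!}{j!\,(\ell-j)!}(2\zeta)^{-j}\sim(2\ell-1)!!\,\zeta^{-\ell}\quad\text{as }\zeta\to0 .
\]

\emph{The form of the singularity.} The following monodromy argument replaces the series of \cite{MST}. Let $\mathbf h(s)$ be the Cauchy data at $x=0$ of the solution $r\mapsto h(sr,s)$. In the variable $\log r$, \eqref{eODE} is a system for $(f,rf_r)$ whose matrix is a constant matrix with eigenvalues $-\ell$ and $\ell+1$, plus $O(r^{-1}+|sr|^2)$. This error has bounded integral over $3/2\le r\le1/|s|$. At $r=1/|s|$, the pair $(h,rh_r)$ is bounded. Integrating inwards gives $\mathbf h=O(|s|^{-\ell})$ for $|\arg s|\le\pi$.

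Let $\mathcal M(s)$ be the monodromy matrix of \eqref{eODE} around the circle $|r|=3/2$. It is an entire function of $s^2$. At $s=0$, the solutions $g$ and $g\int_r^\infty\mu^{-1}g^{-2}dr$ are single-valued near $r=\infty$, so $\mathcal M(0)=I$. Thus $\mathcal M(s)=\exp(2\pi i\,s^2\mathcal N(s))$, with $\mathcal N$ holomorphic near $0$. A circuit of $s$ around $0$ has the same effect on $\zeta$ as a circuit of $r$, so $\mathbf h(se^{2\pi i})=\mathcal M(s)\mathbf h(s)$. It follows that
\[
 \exp(-\mathcal N(s)s^2\log s)\,s^\ell\,\mathbf h(s)
\]
is single-valued and bounded, and hence holomorphic at $0$. So $s^\ell\mathbf h$ and $s^\ell[f_-,h]$ are analytic functions of $(s,s^2\log s)$.

To find the value of $s^\ell[f_-,h]$ at the origin, evaluate it at $r=\zeta/s$, with $0<\zeta<1$ fixed, and let $s\to0^+$. By \eqref{eMatch}, the value is $\kappa_\ell\big((\ell+1)\zeta^\ell h_0-\zeta^{\ell+1}\partial_\zeta h_0\big)+O(\zeta^2)$. Letting $\zeta\to0$ gives
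\begin{equation}\label{eW}
 s^\ell[f_-,h]\to\kappa_\ell\,(2\ell+1)!! .
\end{equation}
This proves the statements about $W$ and $f_+/W$.

\emph{The jump.} Since $\dx=s(1-s/\zeta)\partial_\zeta$, the Wronskian $[h^+,h^-]$ of $h(\zeta e^{2\pi i},s)$ and $h(\zeta,s)$ is holomorphic in $s$. The term of order $s$ in \eqref{eODE} is
\[
 \partial_\zeta^2h_1-(1+\lambda^2\zeta^{-2})h_1=(2\zeta^{-1}+\lambda^2\zeta^{-3})h_0-\zeta^{-2}\partial_\zeta h_0 .
\]
As $h_0$ is single-valued, we find, up to $O(s^3)$,
\[
 [h^+,h^-]=s^2\oint(h_0\partial_\zeta^2h_1-h_1\partial_\zeta^2h_0)\,d\zeta=s^2\oint\big(2\zeta^{-1}+(\lambda^2-1)\zeta^{-3}\big)h_0^2\,d\zeta .
\]
The solution $h_0(\zeta)-(-1)^\ell h_0(-\zeta)$ has parity $(-1)^{\ell+1}$, so it is $O(\zeta^{\ell+1})$. Squaring it shows that the even part of $h_0^2$ is $(-1)^\ell h_0(\zeta)h_0(-\zeta)+O(\zeta^4)$. The product $h_0(\zeta)h_0(-\zeta)$ is a polynomial in $1/\zeta$ with constant term $1$. Hence
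\[
 [h^+,h^-]=4\pi i(-1)^\ell s^2+O(s^3).
\]
Inserting this and \eqref{eW} into \eqref{eJump} gives \eqref{eJ}, and completes the proof of lemma \ref{lFixed}.

\section{The radial equation at large angular momentum}\label{aLarge}

In this appendix we prove lemma \ref{lLarge}. We assume that $|\re s|\le\beta$ and $0\le\arg s\le\pi$, and that $\lambda$ is large in terms of all other constants. We are free to increase $L$.

\subsection{Two preliminary estimates}

The first is the commuted red-shift estimate of Dafermos and Rodnianski \cite{DR}, at fixed frequency.

\begin{lemma}\label{lHorizon}
If $L$ is sufficiently large in terms of $\beta$, then, for all $\ell$ and all $s$ with $\re s\ge-\beta$,
\[
 \sup_{x\le-L}(|\psi|+|\partial_\mu\psi|)\le C(\lambda+|s|)^N(|\psi|+|\partial_\mu\psi|)\big|_{x=-L}.
\]
\end{lemma}
\begin{proof}
Let $\psi_j=\partial_\mu^j\psi$ and $\mu_1=\mu(-L)$, and fix an integer $n\ge4\beta+1$. Differentiate \eqref{ePsi} $n$ times, multiply by $2\bar\psi_{n+1}$, and take the real part. This gives
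\[
 \partial_\mu\big(V|\psi_{n+1}|^2-\lambda^2|\psi_n|^2\big)+\big((2n+1)\partial_\mu V+4\re s\big)|\psi_{n+1}|^2\le C_n(|\psi_n|+|\psi_{n-1}|)|\psi_{n+1}| .
\]
For $\mu\le1/8$ we have $\partial_\mu V\ge1/2$, so the coefficient of $|\psi_{n+1}|^2$ is at least $1$. Integrate over $[0,\mu_1]$. The boundary term at $0$ is nonnegative. For small $\mu_1$, the right side can be absorbed by using $\|\psi_j\|_{L^2}\le\mu_1\|\psi_{j+1}\|_{L^2}+|\psi_j(\mu_1)|$. Thus $\|\psi\|_{H^{n+1}(0,\mu_1)}\le C\lambda\sum_{j\le n}|\psi_j(\mu_1)|$. Finally, \eqref{ePsi} expresses each $\psi_j(\mu_1)$ through $\psi(\mu_1)$ and $\psi_1(\mu_1)$, with coefficients polynomial in $\lambda$ and $s$.
\end{proof}

The second is a simple form of the Liouville--Green approximation \cite[chapter 6]{Olver}. Let $0<\nu<1/4$. We call a path $x(\tau)$, parametrised by arc length, \emph{progressive} if, for a continuous branch $k=\sqrt Q\neq0$ and some $c>0$,
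\[
 \re(k\dot x)\ge c|k|,\qquad|k'|\le\nu c|k|^2 .
\]
For a nonzero solution $f$ of \eqref{eODE}, the ratio $\varrho=(kf+f')/(kf-f')$ satisfies $\varrho'=2k\varrho+\frac{k'}{2k}(1-\varrho^2)$. On a progressive path, therefore,
\begin{equation}\label{eRiccati}
 \frac d{d\tau}\log|\varrho|\ge c|k|\qquad\text{whenever }\nu\le|\varrho|\le\nu^{-1}.
\end{equation}
If $|\varrho|\le\nu$ at one point, the same is true at all earlier points, and there $f'/f=-k(1+O(\nu))$. For $f_+$, this holds on the whole of a progressive path which goes to infinity in $|\arg(sr)|\le\pi$ with $k\to s$, because then $\varrho\to0$.

\subsection{Frequencies well below the barrier}

Suppose $|s|\le c_1\lambda$. Fix small absolute constants $\nu$ and $\epsilon_1$, and define $X$ by $r(X)=\epsilon_1\lambda/|s|$. If $c_1$ is small, then $X>L$ and $|s|^2\le2\epsilon_1^2\lambda^2V$ on $[-L-2,X]$.

Consider the path which follows $[-L-2,X]$, then the spiral $r=r(X)e^{\tau(1-i\arg s)}$ for $0\le\tau\le1$, and then the ray on which $sr>0$. On it,
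\[
 k\,dx=\mu^{-1}\big((sr)^2+\lambda^2\mu\big)^{1/2}\,\frac{dr}r .
\]
The factor in front of $dr/r$ has small argument, and $|\arg(dr/r)|\le\arctan\pi$. Also $|k'|\le C\lambda^{-1}|k|^2$. So the path is progressive, and $f_+'/f_+=-k(1+O(\nu))$ on $[-L-2,X]$.

Now let $\varrho$ be the ratio for $f_-$. If $|\varrho(-L-1)|\le\nu$, then $|f_-(-L-2)|\ge e^{c\lambda}|f_-|_1(-L-1)$, which contradicts lemma \ref{lHorizon}. So $|\varrho(-L-1)|>\nu$. By \eqref{eRiccati}, $|\varrho|\ge\nu^{-1}$ on $[-L,X]$, and there $f_-'/f_-=k(1+O(\nu))$. Altogether, on $[-L,X]$,
\begin{equation}\label{eMonotone}
 \mp\re\frac{f_\pm'}{f_\pm}\ge\frac{\lambda V^{1/2}}2,\qquad\Big|\frac{f_\pm'}{f_\pm}\Big|\le2\lambda V^{1/2},\qquad\Big|\frac{f_-f_+}W\Big|\le\frac1{\lambda V^{1/2}} .
\end{equation}

Let $|x|\le L$. By \eqref{eMonotone}, $\cG\le C\lambda$ for $-L\le y\le X$. Lemma \ref{lHorizon} then gives \eqref{ePoly} for $y\le-L$. Since $V^{1/2}dx\ge dr/r$, we also have $\cG\le(C/r(y))^{\lambda/2}$ for $0\le y\le X$. Beyond $X$ we use \eqref{eGronwall}, in which $\lambda^2|s|^{-1}\int_X^\infty V=\lambda/\epsilon_1$. This gives
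\[
 \cG\le(C|s|/\lambda)^{\lambda/2}e^{|\re s|y}\qquad\text{for }y\ge X ,
\]
with $C$ independent of $c_1$. We now fix $c_1$ so that $Cc_1\le1/4$. This proves \eqref{eTunnel}, and \eqref{ePoly} for $|s|\le c_1\lambda$.

For $s=-\sigma$, evaluate \eqref{eJump} at $x=y=X$. By \eqref{eMonotone}, $|J||f_-(X)|^2\le C/\sigma$. The same three estimates \eqref{eMonotone}, \eqref{eGronwall} and lemma \ref{lHorizon} give, for $|x|\le L$ and all $y$,
\[
 |f_-|_1(x)\le(C\sigma/\lambda)^{\lambda/2}|f_-(X)|,\qquad|f_-|_1(y)\le C^\lambda e^{\sigma|y|}|f_-(X)| .
\]
This proves \eqref{eJLarge}.

\subsection{The remaining frequencies}

By lemma \ref{lFixed}(i), it remains to treat $c_1\lambda\le|s|\le C_0\lambda^2$. Write
\[
 Q=q+i\eta,\qquad q=\lambda^2(V-V_*),\qquad V_*=-\lambda^{-2}\re(s^2)\ge c_1^2/2,\qquad|\eta|\le2\beta|s| .
\]

\emph{Rays.} We use the rays $z=y+\tau e^{-i\theta}$, $\tau\ge0$, with $y\ge0$ and $\theta\le\theta_0$. On them $|\im V|\le C\theta(1+|z|)^{-2}$. So there is $L_1$, independent of $\theta$, such that $|V|\le V_*/2$ and $|\arg q-\pi|\le\theta/2$ when $\re z\ge L_1$.

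The function $-V'(z)/z$ is positive on $[0,L_1]$. We can therefore fix $\theta$ so that $-\re V'(z)\ge c|z|$ when $-\theta\le\arg z\le0$ and $\re z\le L_1$. Integrating vertically gives $\im V(z)\ge c\tau|z|$ on this part of each ray, while $|V(z)-V(y)|\le C\tau|z|$. Thus, for $\re z\le L_1$,
\begin{equation}\label{eRay}
 0\le\arg q(z)\le\pi,\qquad|q(z)|\ge c(|q(y)|+\lambda^2\tau^2),\qquad|q'(z)|\le C\lambda^2(y+\tau).
\end{equation}
The same statements hold for $V(-x)$, and we choose $L_1$ and $\theta$ to serve for both.

For a large constant $A$, call $y\in[-L_1,L_1]$ \emph{good} if
\[
 |q(y)|\ge A\big(\lambda+(\lambda^2|y|)^{2/3}\big).
\]
On the whole ray from a good $y\ge0$, we have $|q'|\le CA^{-1}|q|^{3/2}$ and $|\eta|\le CA^{-1}|q|$. For $V_*\le1$ and $\re z\le L_1$ this follows from \eqref{eRay}, and otherwise from $|q|\ge c|s|^2$. So there is a branch with $-\theta/2\le\arg k\le(\pi+\theta)/2$, and the ray is progressive with $c=\sin(\theta/2)$ and $\nu=O(A^{-1})$. After reflection, the same applies to $f_-$ at good points $y\le0$. We fix $A$ so large that
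\begin{equation}\label{eGood}
 |f_\pm'/f_\pm\pm k|\le|k|/10\qquad\text{at good points with }\pm y\ge0 .
\end{equation}

\emph{The real axis.} Let $\cB$ be the set of good points at which $q>0$. It is empty or an interval containing $0$. We claim that every solution satisfies
\begin{equation}\label{eTransfer}
 |f|_1(y)\le C\lambda^Ne^{|\re s||x-y|}|f|_1(x)\qquad\text{if no point of $\cB$ lies strictly between $x$ and $y$}.
\end{equation}
Let $P=\max(|Q|,\lambda)$ and $\mathcal E=|f'|^2+P|f|^2$. Then
\[
 |\mathcal E'|\le(b+|P'|/P)\,\mathcal E,\qquad b=|Q+P|\,P^{-1/2},
\]
and $b=2|\re k|$ where $|Q|\ge\lambda$. Since $P$ has at most four intervals of monotonicity, $\int|P'|/P\le C\log\lambda$. Outside $\cB$, we estimate $b$ on four sets.
\begin{itemize}
\item On $|x|\ge L_1$, we have $\re k\,\im k=\re s\,\im s$ and $\im s/\im k=1+O(V)$. So $b\le2|\re s|+CV$.
\item The set where $|q|\le2A\lambda$ has measure $O(\lambda^{-1/2})$, and on it $b=O(\lambda^{1/2})$.
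\item Where $q>2A\lambda$, the failure to be good gives $q^{3/2}\le C|q'|$. So $b\le C|q'|/q$, which has integral $O(\log\lambda)$.
\item Where $q<-2A\lambda$ and $|x|\le L_1$, we have $b\le2|\eta||q|^{-1/2}\le C+C(|V-V_*|+\lambda^{-1})^{-1/2}$. This has integral $O(\log\lambda)$, because the maximum of $V$ is nondegenerate.
\end{itemize}
Gronwall's inequality now gives \eqref{eTransfer}. There are three cases left.

\emph{Above the barrier: $q(0)\le-A\lambda$.} Here $0$ is good and $\cB$ is empty. By \eqref{eGood}, $W\ne0$ and $\cG(s;0,0)\le C\lambda^N$. Then \eqref{eTransfer} gives \eqref{ePoly}.

\emph{Below the barrier: $q(0)\ge A\lambda$.} On $\cB$, $k$ has small argument and the real axis is itself progressive. So both estimates in \eqref{eGood} extend to all of $\cB$. Hence $W\ne0$, $|f_+|$ decreases on $\cB$, and $\cG\le C\lambda^N$ on $\cB\times\cB$. For general $x$ and $y$, apply \eqref{eTransfer} from the nearest points of $\cB$.

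\emph{The top of the barrier: $|q(0)|<A\lambda$.} Now $s=i\gamma\lambda+\gamma a$ with $a$ bounded, and we let $a$ range over any fixed large disc. As in the formal argument of \cite{SW}, we compare with Weber's equation. In the variable $\xi=\gamma(2i\lambda)^{1/2}x$, \eqref{eODE} converges locally uniformly, as $\lambda\to\infty$, to
\[
 \partial_\xi^2f=(a+\xi^2/4)f .
\]
By \eqref{eRay}, the ray from $0$ is progressive for $\tau\ge T\lambda^{-1/2}$, with $\nu=O(T^{-2})$. Fix $T$ so large that $|f_+|$ decreases along this part of the ray. Let $\xi_0$ be its initial point, so that $\arg\xi_0=\pi/4-\theta$. Renormalise $f_+$ to equal $1$ at $\xi_0$. This is holomorphic in $a$, and $\partial_\xi f_+(\xi_0)$ is bounded.

Along any sequence with $\lambda\to\infty$ and $a$ convergent, a subsequence of $f_+$ converges to a solution of Weber's equation which is bounded on the ray and equals $1$ at $\xi_0$. A bounded solution is a multiple of the parabolic cylinder function $U(a,\xi)$. Hence $U(a,\xi_0)\ne0$, and $f_+\to U(a,\xi)/U(a,\xi_0)$ locally uniformly in $\xi$ and uniformly in $a$. In the same way, the renormalised $f_-$ converges to $U(a,-\xi)/U(a,\xi_0)$. By the classical formula for the Wronskian of $U(a,\pm\xi)$, the Wronskian of $f_-$ and $f_+$ with respect to $\xi$ converges to
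\[
 \frac{\sqrt{2\pi}}{\Gamma(a+\frac12)\,U(a,\xi_0)^2}.
\]
The zeros of this function are simple and lie at $a=-n-\frac12$. Hurwitz's theorem gives the statement about the zeros of $W$. Outside the discs we get $\cG(s;0,0)\le C\lambda$. Since $\cB$ is empty when $|q(0)|<A\lambda$, \eqref{eTransfer} gives \eqref{ePoly}. This completes the proof of lemma \ref{lLarge}.

\end{document}
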